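\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}

\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Cs}{$\mathrm C^\ast$}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}
\title[Cones and unsuspended $E$-theory without exactness]{Embeddings into cones and unsuspended $E$-theory without exactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I show that a separable \Cs-algebra $A$ is connective if and only if $A\otimes B(H)$ has no non-zero projections, if and only if $A\otimes\mathcal O_2$ is quasidiagonal. The $E$-theory of $A$ can be unsuspended if and only if no maximal tensor product with $A$ has a non-zero projection. The separable subalgebras of cones are also characterised. These results remove exactness and nuclearity from theorems of Gabe. Examples show that the primitive ideal space of $A$ alone decides none of the three properties.
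\end{abstract}

\maketitle

\section{Introduction}

Voiculescu \cite{Voi} discovered that a homotopy to zero forces finite dimensional approximations: every cone $C_0((0,1],A)$ is quasidiagonal. Ozawa \cite{Oz03} showed that the cone is even AF embeddable when $A$ is separable and exact. Both conclusions pass to subalgebras, so one would like to recognise the \Cs-algebras that sit inside a cone, either exactly or approximately.

The approximate version is due to Dadarlat and Pennig \cite{DP1}, \cite{DP2}. Let $H$ be a separable, infinite dimensional Hilbert space. A separable \Cs-algebra $A$ is \emph{connective} if there is an embedding
\begin{equation}
A\longrightarrow \prod_{\mathbb N}C_0((0,1],B(H))\Big/\bigoplus_{\mathbb N}C_0((0,1],B(H))
\end{equation}
with a completely positive contractive (cpc) lift. Their motivation came from the $E$-theory of Connes and Higson \cite{CH}. By Dadarlat and Loring \cite{DL}, suspension gives an isomorphism $[[A,B\otimes\mathbb K]]\cong E(A,B)$ for all separable $B$ precisely when $A$ is \emph{homotopy symmetric}, meaning that the corner embedding is invertible in $[[A,A\otimes\mathbb K]]$. For nuclear $A$ this is equivalent to connectivity \cite[Theorem 3.1]{DP1}.

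Gabe \cite{Gabe} settled the exact case of the embedding question. He proved that a separable, exact \Cs-algebra $A$ embeds into a zero-homotopic \Cs-algebra, or equivalently into $C_0((0,1],\mathcal O_2)$, if and only if $\Prim A$ has no non-empty, compact, open subsets. He deduced that this condition characterises connectivity for exact algebras, quasidiagonality for exact, traceless algebras, and homotopy symmetry for nuclear algebras.

Beyond these classes there are necessary conditions. Spatial tensor products with a connective algebra have no non-zero projections \cite{DP1}, \cite{DPS}, and Shulman \cite{Shu} recently proved that homotopy symmetric algebras are MF. In this paper I characterise connectivity, homotopy symmetry and embeddability into a cone for all separable \Cs-algebras.

\subsection{Strategy and the main results}

Throughout, $\otimes$ is the spatial tensor product, $\widetilde A$ is $A$ with a new unit adjoined, and \emph{projectionless} means having no non-zero projections.

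\begin{theorem}\label{t:A}
For a separable \Cs-algebra $A$ the following are equivalent.
\begin{itemize}
\item[$(i)$] $A$ is connective;
\item[$(ii)$] $A\otimes\mathcal O_2$ is quasidiagonal;
\item[$(iii)$] $A\otimes B(H)$ is projectionless;
\item[$(iv)$] for every separable \Cs-algebra $D$, the space $\Prim(A\otimes D)$ has no non-empty, compact, open subsets.
\end{itemize}
\end{theorem}

If $A$ is exact then $\Prim(A\otimes D)\cong\Prim A\times\Prim D$, so $(iv)$ is Gabe's condition. A non-zero projection $p\in A\otimes B(H)$ gives an infinite projection $p\otimes 1\in A\otimes B(H\otimes H)$, and $\mathcal O_2$ embeds into $\mathcal O_\infty$. Hence Theorem \ref{t:A} has the following consequence.

\begin{corollary}
A separable, $\mathcal O_\infty$-stable \Cs-algebra $A$ is quasidiagonal if and only if $A\otimes B(H)$ is stably finite.
\end{corollary}

For $E$-theory the relevant tensor product is the maximal one.

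\begin{theorem}\label{t:E}
For a separable \Cs-algebra $A$ the following are equivalent.
\begin{itemize}
\item[$(i)$] $A$ is homotopy symmetric;
\item[$(ii)$] suspension induces an isomorphism $[[A,B\otimes\mathbb K]]\to E(A,B)$ for every separable \Cs-algebra $B$;
\item[$(iii)$] $A\otimes_{\max}D$ is projectionless for every separable \Cs-algebra $D$;
\item[$(iv)$] for every separable \Cs-algebra $D$, the space $\Prim(A\otimes_{\max}D)$ has no non-empty, compact, open subsets.
\end{itemize}
\end{theorem}

The functor $-\otimes_{\max}D$ preserves extensions, inductive limits and inclusions of hereditary subalgebras. Moreover, $A\otimes_{\max}B(H)=A\otimes B(H)$ when $A$ has the local lifting property, see \cite[Chapter 13]{BO}. This gives the next corollary.

\begin{corollary}\label{c:perm}
Homotopy symmetry of separable \Cs-algebras passes to extensions, sequential inductive limits and hereditary subalgebras. A homotopy symmetric \Cs-algebra with the local lifting property is connective.
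\end{corollary}

Gabe obtains his embeddings from an arc in the ideal lattice. In general an embedding into a cone exists exactly when there is such an arc which is continuous uniformly over all matrix levels.

\begin{theorem}\label{t:cone}
For a separable \Cs-algebra $A$ the following are equivalent.
\begin{itemize}
\item[$(i)$] $A$ embeds into $C_0((0,1],B(H))$;
\item[$(ii)$] $A$ embeds into a zero-homotopic \Cs-algebra;
\item[$(iii)$] there is a decreasing family $(I_t)_{t\in[0,1]}$ of closed ideals with $I_0=A$ and $I_1=0$ such that, for each finite dimensional subspace $E\subseteq\widetilde A$, the functions
\[
t\mapsto\|x+M_k(I_t)\|\qquad (k\in\mathbb N,\ x\in M_k(E),\ \|x\|\le1)
\]
are equicontinuous.
\end{itemize}
\end{theorem}

Subalgebras of cones are connective, and both connectivity and homotopy symmetry imply Gabe's condition on $\Prim A$. For nuclear algebras all four properties agree. The last theorem shows that there are no further implications between any two of them in general. In particular, exactness cannot simply be deleted from Gabe's theorem, his $E$-theoretic corollary fails for exact algebras, and MF cannot be improved to quasidiagonal in Shulman's theorem.

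\begin{theorem}\label{t:ex}
There exist separable \Cs-algebras of each of the following kinds.
\begin{itemize}
\item[$(a)$] An $\mathcal O_2$-stable, homotopy symmetric algebra which is not quasidiagonal, although its primitive ideal space has no non-empty, compact, open subsets.
\item[$(b)$] A connective algebra which embeds into no zero-homotopic \Cs-algebra.
\item[$(c)$] A subalgebra of $C_0((0,1],\mathcal O_2)$ which is not homotopy symmetric.
\end{itemize}
\end{theorem}

The $\mathcal O_2$-embedding theorems behind \cite{Gabe} are unavailable without exactness, so Theorems \ref{t:A} and \ref{t:E} are proved by constructing a projection directly. Consider the approximate representations of $A$ which can be deformed to zero. I find an algebra $D$ and one self-adjoint element $Y$ in the tensor product of $A$ and $D$ such that $\sigma(Y)\le1$ tests whether a representation $\sigma$ is a limit of these. A perturbation argument shows that $\sigma(Y)\le1+\delta$ already implies $\sigma(Y)\le1$. Thus $(Y-1)_+$ generates a compact ideal, and a non-zero compact ideal yields a projection. The perturbation argument descends from the tridiagonal construction in \cite{Voi}, and the use of convexity is in the spirit of Kirchberg and R\o rdam's separation theorem in \cite{KR}. It is carried out in Section \ref{s:key}. The four theorems are proved in Sections \ref{s:A}--\ref{s:ex}.

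\section{Proof of the main approximation result}\label{s:key}

Let $A$ be separable and let $\alpha\in\{\min,\max\}$. Call $A$ \emph{$\alpha$-projectionless} if $A\otimes_\alpha D$ is projectionless for every separable $D$. The first lemma is the scaling element argument of Blackadar and Cuntz \cite{BC}; compare \cite[Proposition 2.7]{PR}.

\begin{lemma}\label{l:proj}
The following are equivalent.
\begin{itemize}
\item[$(i)$] $A$ is $\alpha$-projectionless;
\item[$(ii)$] if $D$ is any \Cs-algebra and $y\in(A\otimes_\alpha D)_+$ lies in the closed ideal generated by $(y-\delta)_+$ for some $\delta>0$, then $y=0$;
\item[$(iii)$] $\Prim(A\otimes_\alpha D)$ has no non-empty, compact, open subsets for any separable $D$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)\Rightarrow(ii)$: As $A\otimes_\alpha D$ is the inductive limit of the algebras $A\otimes_\alpha D_0$ with $D_0\subseteq D$ separable, it is projectionless for every $D$. Suppose $y\ne0$, so that $(y-\delta)_+\neq0$. Let $g\colon[0,\infty)\to[0,1]$ be continuous, $0$ on $[0,\delta/2]$ and $1$ on $[\delta,\infty)$. Then $g(y)=\sum_{j=1}^kc_j^\ast(y-\delta)_+c_j$ for suitable $c_j$. With $s_0,s_1,\dots$ the generators of $\mathcal O_\infty$, put $x=\sum_{j=1}^k(y-\delta)_+^{1/2}c_j\otimes s_j$. Then $x^\ast x=g(y)\otimes1$ and $(x^\ast x)x=x$, so $w=x+(1-x^\ast x)^{1/2}$ is an isometry. Since $w^\ast((y-\delta)_+\otimes s_0)=0$, the projection $1-ww^\ast\in A\otimes_\alpha(D\otimes\mathcal O_\infty)$ is non-zero, a contradiction.

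$(ii)\Rightarrow(iii)\Rightarrow(i)$: The ideal of a compact, open set is generated by a positive element $y$, and by compactness also by some $(y-\delta)_+$. The ideal generated by a projection corresponds to a compact, open set.
\end{proof}

Fix unitaries $u_1,\dots,u_n\in1+A$, a number $\epsilon\in(0,1/4]$, and a $\ast$-polynomial $r$ in $n$ non-commuting variables with coefficients in $B(H)$. For an $n$-tuple $v$ in a unital \Cs-algebra $C$, regard $r(v)$ as an element of $C\otimes B(H)$. Assume that
\begin{equation}\label{eq:r}
\|r(u)\|\le1,\qquad\text{and}\qquad\max_i\|v_i\|\le\|r(v)\|\quad\text{for all tuples }v.
\end{equation}
If $\alpha=\max$, assume also that the coefficients of $r$ lie in a matrix algebra. The tuple $1=(1,\dots,1)$ is the image of $u$ under the character of $\widetilde A$, so $\|r(1)\|\le1$. Call $v\in C^n$ \emph{null} if it is joined to $1$ by a norm continuous path in $C^n$ along which $\|r(\cdot)\|\le1+4\epsilon$.

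\begin{proposition}\label{p:key}
Suppose that $A$ is $\alpha$-projectionless. Let $M=B(H)$ if $\alpha=\min$, and let $M$ be any properly infinite von Neumann algebra if $\alpha=\max$. Let $\pi\colon\widetilde A\to M$ be a unital $\ast$-homomorphism. Then $(\pi(u_i)-1)_i$ is in the ultraweak closure of the set of tuples $(V^\ast(v_i-1)V)_i$, where $v\in M^n$ is null and $V\in M$ is a contraction.
\end{proposition}

The proof takes up the rest of this section. Direct sums in $M$ are formed as $s_1xs_1^\ast+s_2ys_2^\ast$, for arbitrary isometries $s_1,s_2\in M$ with $s_1s_1^\ast+s_2s_2^\ast=1$.

\subsection{Layered tuples}

Null tuples will be perturbed repeatedly, and the errors must not accumulate. To achieve this, errors are measured locally along a tridiagonal decomposition.

Let $\ell\ge1$ bound the degree of $r$. Choose $m>2\ell$ with
\[
(1+2\epsilon)^2\,m/(m-2\ell)\le(1+3\epsilon)^2,
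\]
and put $b=m+\ell$. Choose $\eta\in(0,1)$ such that $\|r(v)-r(v')\|\le\epsilon$ whenever $\|v_i\|\le2$ and $\|v_i-v_i'\|\le4\eta$ for all $i$. Put $\delta=\eta^2/8$.

Let $v\in M^n$ and let $z=(z_j)_{j\ge0}$ be orthogonal projections in $M$ with sum $1$. For $J\subseteq\mathbb Z$ write $z_J=\sum_{j\in J,\,j\geq0}z_j$. The pair $(v,z)$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] $z_jv_iz_k=0$ whenever $|j-k|>1$;
\item[(A2)] $\|r(v)z_J\|\le1+2\epsilon$ for every interval $J$ of $m$ integers;
\item[(A3)] $\|r(v)z_{[0,b]}\|\le1+\epsilon$, and $\|v_iz_0\|,\|v_i^\ast z_0\|\le1+\delta$;
\item[(A4)] $v$ is null.
\end{itemize}
Direct sums of admissible pairs are admissible. A scalar tuple with $|v_i-1|\le\delta$ is admissible with $z_0=1$.

Conditions (A1) and (A2) imply
\begin{equation}\label{eq:global}
\|r(v)\|\le1+3\epsilon.
\end{equation}
Indeed, if $J^\circ$ is $J$ with $\ell$ points removed from each end, then $z_{J^\circ}r(v)=z_{J^\circ}r(v)z_J$. Summing over all intervals $J$ of length $m$ gives $(m-2\ell)\|r(v)\zeta\|^2\le(1+2\epsilon)^2m\|\zeta\|^2$ for every vector $\zeta$. In particular $\|v_i\|\le2$.

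\begin{lemma}\label{l:surgery}
There are $c,\kappa>0$ with the following property. Let $(v,z)$ be admissible, let $w\in M^n$ be a tuple of unitaries, and let $h\in z_0Mz_0$ be a positive contraction with
\[
\|[h,w_i]\|\le\kappa,\quad\|(v_i-w_i)h\|\le\eta,\quad\|(v_i-w_i)^\ast h\|\le\eta,\quad\|r(w)h\|\le1+\kappa.
\]
Then there is an admissible pair $(v',z')$ such that $z_0'$ is the spectral projection of $h$ for $(1-c,1]$ and $z_0'v_i'z_0'=z_0'w_iz_0'$ for all $i$.
\end{lemma}

\begin{proof}
Put $s=b+\ell$ and choose $c>0$ with $1-(s+1)c\ge(1+\epsilon/4)^{-1}$. For $0\le j\le s$ let $q_j$ be the spectral projection of $h$ for $(1-(j+1)c,1-jc]$. Let $q_{s+1}=1-\sum_{j\le s}q_j$ and $q=\sum_{j<s}q_j$. Then $q+q_s\le z_0$, and $\|Tq\|\le(1+\epsilon/4)\|Th\|$ for every $T$.

If $|j-k|\ge2$, the spectral sets of $q_j$ and $q_k$ are separated by an interval of length $c$, so $\|q_jw_iq_k\|\le\kappa/c$. Hence $\widetilde w_i=\sum_{|j-k|\le1}q_jw_iq_k$ is within $(s+2)^2\kappa/c$ of $w_i$. We may therefore fix $\kappa$, independently of $v,z,w,h$, so small that
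\[
\|\widetilde w_i\|\le1+\delta,\quad\|r(\widetilde w)q\|\le1+\epsilon,\quad\|(v_i-\widetilde w_i)q\|\le2\eta,\quad\|q(v_i-\widetilde w_i)\|\le2\eta.
\]
Define
\[
v_i'=\widetilde w_i+(1-q)(v_i-\widetilde w_i)(1-q),\qquad
z_j'=\begin{cases}q_j,&j<s,\\ z_0-q,&j=s,\\ z_{j-s},&j>s.\end{cases}
\]
Thus $v_i'q=\widetilde w_iq$ and $qv_i'=q\widetilde w_i$, while $v_i'$ and $v_i$ have the same $(1-q)$-corner. This gives $\|v_i'-v_i\|\le4\eta$ and the stated property of $z_0'$. As $q_s\le z_s'$, it also gives (A1).

A monomial of degree at most $\ell$ moves $z'_{[0,b]}$ only through layers under $q$ before its last letter is applied. Hence $r(v')z'_{[0,b]}=r(\widetilde w)z'_{[0,b]}$, and (A3) follows.

For $j\ge2$, both $v_i'-v_i$ and its adjoint vanish on $z_j$. So $r(v')z_j=r(v)z_j$ for $j>\ell$. Let $J$ be an interval of length $m$. If $\min J>s+\ell$, then $r(v')z_J'=r(v)z_{J-s}$, which has norm at most $1+2\epsilon$. Otherwise $z_J'\le z_{[0,b]}$, and
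\[
\|r(v')z_J'\|\le\|r(v)z_{[0,b]}\|+\epsilon\le1+2\epsilon.
\]
This is (A2). Finally, by \eqref{eq:global}, $\|r(\cdot)\|\le1+4\epsilon$ on the line segment from $v$ to $v'$, which gives (A4).
\end{proof}

\subsection{The test element}

Represent $M$ faithfully and normally on $\mathcal H_0$, with $\mathcal H_0=H$ if $\alpha=\min$. Let $\mathcal H_1=\mathcal H_0\otimes\ell^2$, and let $I$ be a set with the cardinality of $B(\mathcal H_1)$. Let $M$ act on $\mathcal H=\mathcal H_1\otimes\ell^2(I)$, and let $D$ be its commutant there. For $d\in D^n$ write
\[
Y_v(d)=\re\sum_i(v_i-1)d_i,\qquad Y_u(d)=\re\sum_i(u_i-1)\otimes d_i\in A\otimes_\alpha D.
\]
Let $\mathcal D$ be the set of $d\in D^n$ such that $z_0Y_v(d)z_0\le z_0$ for all admissible $(v,z)$.

\begin{lemma}\label{l:L}
There is $L\in\mathcal D$ such that every $d\in\mathcal D$ has the form $(s^\ast L_is)_i$ for an isometry $s\in D$.
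\end{lemma}

\begin{proof}
Define $\mathcal D_1$ like $\mathcal D$, with $\mathcal H_1$ in place of $\mathcal H$. Testing against scalar tuples shows that the entries of any tuple in $\mathcal D_1$ have norm at most $2/\delta$. Since $|\mathcal D_1|\le|I|$, there is a diagonal tuple $L$ on $\bigoplus_I\mathcal H_1$ in which every element of $\mathcal D_1$ occurs $|I|$ times. Clearly $L\in\mathcal D$.

Given $d\in\mathcal D$, decompose $\mathcal H$ into subspaces $\mathcal K_\gamma$ which are cyclic for $\mathrm C^\ast(M,d)$. There are at most $|I|$ of them. Each is countably generated as an $M$-module, so there is an $M$-linear isometry $s_\gamma\colon\mathcal K_\gamma\to\mathcal H_1$. The tuple $s_\gamma ds_\gamma^\ast$ lies in $\mathcal D_1$. Sending the $\mathcal K_\gamma$ to distinct summands on which $L$ equals this tuple defines $s$.
\end{proof}

The test element is $Y=Y_u(L)$. To use it, let $\mathbf v_i$ and $\mathbf z$ be the direct sums of the $v_i$ and of the $z_0$ over all admissible pairs $(v,z)$. They act on a direct sum of copies of $\mathcal H$, on which $D$ acts diagonally. Put $C=\mathrm C^\ast(1,\mathbf v_1,\dots,\mathbf v_n,\mathbf z)$.

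\begin{lemma}\label{l:state}
Let $\sigma$ be a unital representation of $\widetilde A\otimes_\alpha D$, let $\omega$ be a vector state of $\sigma$, and suppose that $\lambda\sigma(Y)\le1$ for some $\lambda>0$. Then there is a state $\omega'$ on $\mathrm C^\ast(C,D)$ such that, for all $d\in D$,
\[
\omega'(\mathbf z)=1,\qquad\omega'(d)=\omega(1\otimes d),\qquad\omega'((\mathbf v_i-1)d)=\lambda\,\omega((u_i-1)\otimes d).
\]
\end{lemma}

\begin{proof}
Suppose that $d_0=d_0^\ast\in D$ and $d\in D^n$ satisfy $\mathbf z(d_0-Y_{\mathbf v}(d))\mathbf z\ge0$. The admissible tuple $1$ shows that $d_0\ge0$. For $t>0$ and $g=(d_0+t)^{-1/2}$, the tuple $gdg$ lies in $\mathcal D$. By Lemma \ref{l:L}, $\lambda\sigma(Y_u(gdg))\le1$, that is, $\lambda\sigma(Y_u(d))\le\sigma(1\otimes d_0)+t$. Therefore
\[
\mathbf z(d_0-Y_{\mathbf v}(d))\mathbf z\longmapsto\omega(1\otimes d_0)-\lambda\,\omega(Y_u(d))
\]
is a well-defined, positive, unital functional on a real subspace of the self-adjoint part of $\mathbf z\,\mathrm C^\ast(C,D)\,\mathbf z$. Extend it to a state on this corner and compose with compression by $\mathbf z$.
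\end{proof}

\subsection{Approximating singular representations}

The representations of $D$ that arise need not be normal. To approximate them inside $\mathcal H$, I use three facts.

For a unital \Cs-algebra $B$, let $\mathcal F$ be a set of unital $\ast$-homomorphisms $B\to M$. A pair of commuting unital representations $\rho$ of $B$ and $\tau$ of $D$ is \emph{$\mathcal F$-bounded} if
\[
\|(\rho\times\tau)(x)\|\le\sup_{\phi\in\mathcal F}\|(\phi\times\id_D)(x)\|
\]
for all $x$ in the algebraic tensor product $B\odot D$.

\smallskip
(F1) \emph{If $B$ is separable and $\rho\times\tau$ is cyclic, then $\tau$ is cyclic.} Indeed, there are unit vectors $\xi_1,\xi_2,\dots$ generating the space under $\tau(D)$. Choose isometries $s_k\in D$ with orthogonal ranges and put $\xi=\sum_k2^{-k}\tau(s_k)\xi_k$. Then $\xi_k=2^k\tau(s_k^\ast)\xi$.

\smallskip
(F2) \emph{If the states on $D$ given by unit vectors $\zeta_1,\zeta_2\in\mathcal H$ are at distance at most $\theta$, then $\|V\zeta_1-\zeta_2\|\le\theta^{1/2}$ for some contraction $V\in M$.} In the standard form of $D$ the two states are given by vectors $\zeta_1',\zeta_2'$ with $\|\zeta_1'-\zeta_2'\|^2\le\theta$ \cite[Lemma 2.10]{Haa}. Take $V=W_2^\ast W_1$, where $W_k$ is the $D$-linear partial isometry $d\zeta_k\mapsto d\zeta_k'$.

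\smallskip
(F3) Let $B_\alpha=\widetilde A$ if $\alpha=\min$. If $\alpha=\max$, let $B_\alpha=\mathrm C^\ast(\mathbb F_n)$, mapped to $\widetilde A$ by sending the generators, also denoted $u_i$, to the $u_i$. \emph{The pair of representations of $B_\alpha$ and $D$ given by a unital representation of $\widetilde A\otimes_\alpha D$ is bounded for the set of all unital $\ast$-homomorphisms $B_\alpha\to M$.} This is clear for $\alpha=\min$. For $\alpha=\max$, a theorem of Kirchberg \cite{Kir} (see also \cite{Pis}) says that the maximal norm on $\mathrm C^\ast(\mathbb F_n)\odot D$ is the supremum over the commuting pairs $(\rho,\tau)$ with $\tau$ normal. By (F1) we may take $\tau$ cyclic. As $M$ is properly infinite, $\tau$ is then a subrepresentation of $\mathcal H$. So $\rho$ maps into a corner of $M$, and we add the trivial representation in the complementary corner.

\begin{lemma}\label{l:joint}
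Let $\tau$ be a unital representation of $D$ with cyclic unit vector $\xi$. For $k=1,2$ let $\mathcal F_k$ be a set of unital $\ast$-homomorphisms $B_k\to M$ which is closed under direct sums, and let $(\rho_k,\tau)$ be $\mathcal F_k$-bounded. Then there are nets $\phi_k^\nu\in\mathcal F_k$ and a single net of unit vectors $\xi^\nu\in\mathcal H$ with
\[
\langle\phi_k^\nu(x)d\xi^\nu,\xi^\nu\rangle\longrightarrow\langle\rho_k(x)\tau(d)\xi,\xi\rangle\qquad(x\in B_k,\ d\in D,\ k=1,2).
\]
\end{lemma}

\begin{proof}
The vector states of the representations $\phi\times\id_D$ with $\phi\in\mathcal F_k$ form a convex set. By boundedness, its weak$^\ast$ closure contains the state on the right hand side. So the required nets exist if we allow two nets of vectors $\zeta_1^\nu,\zeta_2^\nu$.

The difference of the two states that these vectors define on $D$ tends to $0$ weakly in $D_\ast$. Passing to convex combinations, we may assume that it tends to $0$ in norm. By (F2) there are contractions $V^\nu\in M$ with $\|V^\nu\zeta_1^\nu-\zeta_2^\nu\|\to0$. Let $U^\nu\in M_2(M)$ be a unitary with upper left entry $V^\nu$. Then $\|U^\nu(\zeta_1^\nu,0)-(\zeta_2^\nu,0)\|\to0$. Identify $M_2(M)$ with $M$, and use the maps $\operatorname{Ad}U^\nu\circ(\phi_1^\nu\oplus\phi_1^\nu)$ and $\phi_2^\nu\oplus\phi_2^\nu$ and the vectors $\xi^\nu=(\zeta_2^\nu,0)$.
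\end{proof}

\begin{lemma}\label{l:gap}
If a unital representation $\sigma$ of $\widetilde A\otimes_\alpha D$ satisfies $\sigma(Y)\le1+\delta$, then $\sigma(Y)\le1$.
\end{lemma}

\begin{proof}
We may assume that $\sigma$ is cyclic, on a Hilbert space $K$. By (F1) there is a unit vector which is cyclic for $D$. Let $\omega$ be its state.

\emph{Step 1: $\sigma$ is almost a summand of a limit of admissible tuples.} Apply Lemma \ref{l:state} with $\lambda=(1+\delta)^{-1}$. Let $K'$ be the GNS space of $\omega'$. It carries representations $\rho_1$ of $C$ and $\tau$ of $D$. Write $\hat v_i=\rho_1(\mathbf v_i)$ and $\hat z=\rho_1(\mathbf z)$.

As $\omega$ and $\omega'$ agree on $D$, we may identify $K$ with the $D$-invariant subspace of $K'$ generated by the GNS vector. The projection $p$ onto $K$ commutes with $\tau(D)$. It satisfies $p\le\hat z$, and $p(\hat v_i-1)p$ acts on $K$ as $\lambda(\sigma(u_i\otimes1)-1)$.

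Let $\hat w_i=\sigma(u_i\otimes1)\oplus1$ on $K\oplus K^\perp$. Then $\|p\hat v_ip-\hat w_ip\|\le2\delta$, and $\|\hat v_ip\|\le1+\delta$ by (A3). So for a unit vector $\zeta\in K$,
\[
\|(\hat v_i-\hat w_i)\zeta\|^2\le(1+\delta)^2+1-2(1-2\delta)\le7\delta<\eta^2.
\]
The same estimate holds for the adjoints. Hence
\begin{equation}\label{eq:close}
\|(\hat v_i-\hat w_i)p\|<\eta,\qquad\|(\hat v_i-\hat w_i)^\ast p\|<\eta.
\end{equation}

\emph{Step 2: lifting to $M$.} The pair $(\rho_1,\tau)$ is bounded for the set $\mathcal F_1$ of coordinate maps $C\to M$. Let $B_\alpha\oplus\mathbb C$ act on $K\oplus K^\perp$ by $\rho_2(x\oplus\mu)=\sigma(x\otimes1)\oplus\mu$. By (F3), $(\rho_2,\tau)$ is bounded for the set $\mathcal F_2$ of all unital $\ast$-homomorphisms into $M$. By (F1), $\tau$ has a cyclic unit vector $\xi$. Apply Lemma \ref{l:joint}.

The maps $\phi_1^\nu$ correspond to admissible pairs $(v^\nu,z^\nu)$. Put $w_i^\nu=\phi_2^\nu(u_i\oplus1)$ and $f^\nu=\phi_2^\nu(1\oplus0)$. Write $v_i,z,w_i,f$ for the elements $(v_i^\nu),(z_0^\nu),(w_i^\nu),(f^\nu)$ of $\prod_\nu M$, and let $N$ be the unital \Cs-algebra that they generate.

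Both $\prod_\nu M$ and $D$ act on the ultrapower $\mathcal H_{\mathcal U}$, where $\mathcal U$ is a cofinal ultrafilter on the index set. The map $\tau(d)\xi\mapsto(d\xi^\nu)_\nu$ embeds $K'$ into $\mathcal H_{\mathcal U}$ as a $D$-module. The compression of $(\phi_k^\nu)_\nu$ to $K'$ is $\rho_k$. Since this compression is multiplicative, $K'$ is invariant under $(\phi_k^\nu)_\nu$. Restriction to $K'$ therefore defines a representation $\rho$ of $N$ with
\[
\rho(v_i)=\hat v_i,\qquad\rho(z)=\hat z,\qquad\rho(w_i)=\hat w_i,\qquad\rho(f)=p.
\]

\emph{Step 3: perturbing.} Let $e$ run through an approximate unit for $\ker\rho$ which is quasicentral in $N$, and put $h=zf(1-e)fz$. Then $\rho(h)=p$ and
\[
\limsup_e\|Th\|\le\|\rho(T)p\|
\]
for every matrix $T$ over $N$. Moreover $\|[h,w_i]\|\to0$, because $[zfz,w_i]\in\ker\rho$. If $\alpha=\max$, then $r(w)$ is a matrix over $N$ and $\|r(\hat w)p\|\le\|r(u)\|\le1$. If $\alpha=\min$, then each $w^\nu$ is the image of $u$ under a unital $\ast$-homomorphism on $\widetilde A$, so $\|r(w)\|\le1$.

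Together with \eqref{eq:close}, this shows that for a suitable $e$ the hypotheses of Lemma \ref{l:surgery} hold for $(v^\nu,z^\nu)$, $w^\nu$ and $h^\nu$, for every $\nu$. Let $q^\nu$ be the spectral projection of $h^\nu$ for $(1-c,1]$. That lemma and $L\in\mathcal D$ give
\[
q^\nu Y_{w^\nu}(L)q^\nu\le1.
\]
Every $\zeta\in K\subseteq\mathcal H_{\mathcal U}$ is fixed by $h$. It is then also fixed by $q=(q^\nu)$, since $1-q\le(1-h)/c$. Consequently $\langle\sigma(Y)\zeta,\zeta\rangle=\langle qY_w(L)q\zeta,\zeta\rangle\le\|\zeta\|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:key}]
By Lemma \ref{l:gap}, $y=(Y-1)_+\in A\otimes_\alpha D$ lies in the closed ideal generated by $(y-\delta)_+$. Lemma \ref{l:proj} gives $y=0$, so $Y\le1$.

As in (F1), any finitely many vectors in $\mathcal H$ lie in $D\xi$ for some unit vector $\xi\in\mathcal H$. Apply Lemma \ref{l:state} to $\sigma=\pi\times\id_D$, the state of $\xi$, and $\lambda=1$. The state $\omega'$ is a weak$^\ast$ limit of vector states of admissible pairs. So there are null tuples $v^\nu$ and unit vectors $\zeta^\nu$ such that, for $d\in D$,
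\[
\langle d\zeta^\nu,\zeta^\nu\rangle\to\langle d\xi,\xi\rangle,\qquad\langle(v_i^\nu-1)d\zeta^\nu,\zeta^\nu\rangle\to\langle(\pi(u_i)-1)d\xi,\xi\rangle.
\]
By convexity we may assume that the first convergence is in the norm of $D_\ast$. By (F2) there are contractions $V^\nu\in M$ with $\|V^\nu\xi-\zeta^\nu\|\to0$. Then the matrix coefficients of $V^{\nu\ast}(v_i^\nu-1)V^\nu$ on $D\xi$ converge to those of $\pi(u_i)-1$. All these operators have norm at most $3$, so the result follows.
\end{proof}

\section{Proof of Theorem \ref{t:A}}\label{s:A}

The following standard lemma is also used in Section \ref{s:cone}.

\begin{lemma}\label{l:ucp}
Let $E$ be a subspace of a unital \Cs-algebra $B$ with $1\in E$, and let $0<\theta\le1$. If $T\colon E\to B(H)$ satisfies $\|T\|_{\mathrm{cb}}\le1+\theta$ and $\|T(1)-1\|\le\theta$, then there is a unital completely positive $\psi\colon B\to B(H)$ with $\|T-\psi|_E\|\le7\theta^{1/2}$.
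\end{lemma}

\begin{proof}
By the extension and factorisation theorems for completely bounded maps \cite[Chapter 8]{Pau}, $T=(1+\theta)V_1^\ast\rho(\cdot)V_2$ for a unital representation $\rho$ and contractions $V_1,V_2$. Then $\|V_1^\ast V_2-1\|\le2\theta$, whence $\|V_1-V_2\|^2\le4\theta$ and $\|1-V_2^\ast V_2\|\le4\theta$. Take $\psi=V_2^\ast\rho(\cdot)V_2+\omega(\cdot)(1-V_2^\ast V_2)$ for any state $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
$(iii)\Leftrightarrow(iv)$: Every separable \Cs-algebra embeds into $B(H)$. So $(iii)$ says that $A$ is $\min$-projectionless, and Lemma \ref{l:proj} applies.

$(iii)\Rightarrow(i)$: Let $F$ be a finite set of contractions in $A$ and let $\epsilon\in(0,1/4]$. The elements $u-1$, with $u\in1+A$ unitary, span $A$. Choose such unitaries so that $1,u_1,\dots,u_n$ is a basis for a space $E$ containing $F$ and $F\cdot F$. For a tuple $v$, let $T_v$ be the unital linear map on $E$ with $T_v(u_i)=v_i$.

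Let $r(v)$ be the direct sum of
\begin{itemize}
\item the entries $v_1,\dots,v_n$;
\item the elements $\epsilon^{-1}(T_v(a)T_v(a')-T_v(aa'))$ for $a,a'\in F$;
\item the matrices $(\id\otimes T_v)(x)$, where $x$ runs through a countable dense subset of the unit ball of $M_k(E)$, for each $k$.
\end{itemize}
The coefficients of $r$ are bounded, since the coordinate functionals on $E$ are completely bounded. Also \eqref{eq:r} holds.

Apply Proposition \ref{p:key} to a faithful $\pi$. For each $a\in F$ there is a null $v\in B(H)^n$ with $\|T_v(a)\|>\|a\|-\epsilon$. By taking a direct sum, one $v$ works for all $a\in F$. Let $v(t)$ be a path from $1$ to $v$ witnessing that $v$ is null. Each $T_{v(t)}$ is unital, is multiplicative on $F$ up to $2\epsilon$, and has cb-norm at most $1+4\epsilon$.

Apply Lemma \ref{l:ucp} at the points of a fine partition of $[0,1]$, using the character of $\widetilde A$ at $t=0$, and interpolate linearly. This gives a cpc map $\Phi\colon A\to C_0((0,1],B(H))$ such that $\Phi(\cdot)(t)$ is within $15\epsilon^{1/2}$ of $T_{v(t)}$ on $E\cap A$ for every $t$. So $\Phi$ is multiplicative and isometric on $F$ up to a universal multiple of $\epsilon^{1/2}$. Hence $A$ is connective.

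$(i)\Rightarrow(ii)$: Connectivity passes to spatial tensor products with separable algebras and implies quasidiagonality \cite[Section 2]{DP1}.

$(ii)\Rightarrow(iii)$: Suppose that $p\in A\otimes B(H)$ is a non-zero projection. Choose a finite sum $p_0=\sum_ia_i\otimes d_i$ with $\|p-p_0\|<1/4$, and put $R=\sum_i\|a_i\|\|d_i\|$. Choose an integer $m>4R^2$, and isometries $s_1,\dots,s_m\in\mathcal O_2$ and $t_1,\dots,t_m\in B(\ell^2)$, each family having orthogonal ranges. Then $S=m^{-1/2}\sum_js_j\otimes t_j$ is an isometry. Regard $p\otimes S$ and $p_0\otimes S$ as elements of $(A\otimes\mathcal O_2)\otimes B(H')$, where $H'=H\otimes\ell^2$. The former is an isometry in the corner given by $p\otimes1$.

Let $\phi_k\colon A\otimes\mathcal O_2\to M_{N_k}$ be asymptotically multiplicative and asymptotically isometric cpc maps. The maps $\phi_k\otimes\id$ are asymptotically multiplicative. By slicing, they do not tend to zero on $p\otimes1$. So for some $k$ there are a non-zero projection $P$ on $\mathbb C^{N_k}\otimes H'$ and an operator $W=PWP$ with $W^\ast W=P$ such that
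\[
X=(\phi_k\otimes\id)(p_0\otimes S)\quad\text{satisfies}\quad\|X-W\|\le1/4.
\]
If $\|(1-P)\zeta\|\le\|P\zeta\|$, then $\|X\zeta-W\zeta\|\le\frac12\|P\zeta\|$, and therefore
\[
\|(1-P)X\zeta\|\le\tfrac12\|P\zeta\|\le\|PX\zeta\|.
\]
Iterating shows that $X$ has spectral radius at least $1/2$.

Now identify $\mathbb C^{N_k}\otimes H'$ with the operators $\overline{H'}\to\mathbb C^{N_k}$. As $N_k$ is finite, the operator norm $\|\cdot\|_\infty$ is equivalent to the Hilbert space norm. In this picture
\[
X\zeta=m^{-1/2}\sum_i\sum_j\phi_k(a_i\otimes s_j)\,\zeta\,(d_i\otimes t_j)^{\mathrm T}.
\]
The row $(\phi_k(a_i\otimes s_j))_j$ has norm at most $\|a_i\|$, since $\sum_js_js_j^\ast\le1$. The column $((d_i\otimes t_j)^{\mathrm T})_j$ has norm at most $\|d_i\|$, since $\sum_jt_jt_j^\ast\le1$. Hence $\|X\zeta\|_\infty\le Rm^{-1/2}\|\zeta\|_\infty$. So $X$ has spectral radius less than $1/2$, a contradiction.
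\end{proof}

\section{Proof of Theorem \ref{t:E}}\label{s:E}

Assume $A\neq0$. Put $B=A\otimes\mathbb K$ and let $\iota\colon A\to B$ be the corner embedding. Proposition \ref{p:key} will be applied to $M=B^{\ast\ast}$, so null tuples have to be moved from $M$ into $B$. This is a form of homotopy lifting in the sense of Shulman \cite{Shu}. I include a proof of the version needed.

\begin{lemma}\label{l:lift}
Let $r$ be as in \eqref{eq:r}, with matrix coefficients. Every null $v\in M^n$ is a bounded $\sigma$-strong$^\ast$ limit of tuples which are joined to $1$ by paths in $(1+B)^n$ along which $\|r(\cdot)\|\le1+5\epsilon$.
\end{lemma}

\begin{proof}
Let $N$ be the \Cs-algebra of bounded, $\sigma$-strong$^\ast$ convergent nets in $B$, indexed by the $\sigma$-strong$^\ast$ neighbourhoods of $0$ in $M$. By Kaplansky's density theorem the limit map $\rho\colon N\to M$ is surjective.

Join $1$ to $v$ by a piecewise linear path with $\|r(v(t))\|\le1+\frac92\epsilon$. Write $v(t)=1+\sum_jf_j(t)\rho(a_j)$, a finite sum with $f_j\in C_0((0,1])$ and $a_j\in N^n$. For $e$ in a quasicentral approximate unit for $\ker\rho$, put
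\[
v^e(t)=1+\sum_jf_j(t(1-e))a_j.
\]
This is a path in $(1+N)^n$ which starts at $1$ and lifts $v(t)$.

In the algebra of bounded nets indexed by $e$, modulo null nets, $h=(1-e)_e$ commutes with $N$ and annihilates $\ker\rho$. In an irreducible representation of $\mathrm C^\ast(1,h,N)$ it is a scalar $s$. If $s=0$, the image of $(v^e(t))_e$ is $1$. If $s>0$, the representation kills $\ker\rho$, and the image of $(v^e(t))_e$ is either $1$ or a homomorphic image of $v(st)$. Thus $\limsup_e\|r(v^e(t))\|\le1+\frac92\epsilon$ for each $t$. The paths $v^e$ are equicontinuous, so for some $e$ we have $\|r(v^e(t))\|\le1+5\epsilon$ for all $t$. The coordinates of this path are as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:E}]
$(i)\Leftrightarrow(ii)$ is the main result of \cite{DL}, and $(iii)\Leftrightarrow(iv)$ is Lemma \ref{l:proj}.

$(i)\Rightarrow(iii)$: Write $\mathfrak A(C)=C_b([1,\infty),C)/C_0([1,\infty),C)$. A homotopy from $0$ to an asymptotic morphism $\iota\oplus\gamma$ induces a $\ast$-homomorphism
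\[
A\otimes_{\max}D\longrightarrow\mathfrak A\big(C_0((0,1],M_2(B)\otimes_{\max}D)\big).
\]
It is injective, since evaluating at $1$ and compressing gives $\iota\otimes\id_D$. The target is projectionless.

$(iii)\Rightarrow(i)$: Choose a dense sequence $u_1,u_2,\dots$ among the unitaries in $1+A$. Enumerate the $\ast$-polynomials in countably many variables over $\mathbb Q[i]$ as $p_1,p_2,\dots$. For $k\geq4$, let $n_k\ge k$ bound the indices of the variables in $p_1,\dots,p_k$. Let $r_k$ be the direct sum of the first $n_k$ variables and the polynomials $p_j/(\|p_j(u)\|+1/k)$ for $j\le k$. Then $r_k$ satisfies \eqref{eq:r}.

Consider the tuples $(V^\ast(v_i-1)V)_{i\le n_k}$, where $V\in B$ is a contraction and $v$ is joined to $1$ in $(1+B)^{n_k}$ by a path with $\|r_k(\cdot)\|\le1+5/k$. They form a convex set, as one sees by taking direct sums in the stable algebra $B$. By Proposition \ref{p:key}, Lemma \ref{l:lift} and Kaplansky's theorem, the weak closure of this set contains $(\iota(u_i-1))_i$. Hence so does its norm closure. Choose such a path $v^k$ and contraction $V_k$ with
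\[
\|V_k^\ast(v_i^k(1)-1)V_k-\iota(u_i-1)\|<1/k\qquad(i\le n_k).
\]

Write $C_\infty=\ell^\infty(C)/c_0(C)$. Since $\limsup_k\|p_j(v^k)\|\le\|p_j(u)\|$ for every $j$, the assignment $u_i-1\mapsto(v_i^k-1)_k$ extends to a $\ast$-homomorphism $\Theta\colon A\to C_0((0,1],B)_\infty$. Its endpoint $\Theta_1$ satisfies $V^\ast\Theta_1(\cdot)V=\iota$, where $V=(V_k)_k$.

Let $U_k\in M_2(\widetilde B)$ be the Halmos unitary dilation of $V_k$. It is homotopic to $1$, as one sees by dilating $tV_k$ for $t\in[0,1]$. Conjugate $\Theta\oplus0$ by these paths of unitaries. The endpoint of the resulting $\ast$-homomorphism has upper left entry $\iota$. As $\iota$ is multiplicative, the off-diagonal entries vanish. Thus there is a discrete asymptotic morphism
\[
\Lambda_k\colon A\to C_0((0,1],M_2(B))\qquad\text{with}\qquad\Lambda_k(\cdot)(1)=\iota\oplus\gamma_k
\]
for some discrete asymptotic morphism $\gamma_k\colon A\to B$.

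It remains to pass to a continuous parameter. The argument is the one behind Thomsen's exact sequence, as used in \cite[Theorem 3.1]{DP1}. All families below are built from the $\Lambda_k$ by direct sums, reparametrisations, concatenations and scalar rotations. They are therefore asymptotically $\ast$-homomorphic, uniformly in the homotopy parameters.

Define $\Gamma_t$ for $t\in[k,k+1]$ by following the path
\[
\gamma_k\oplus0\oplus0\ \sim\ \gamma_k\oplus\iota\oplus\gamma_{k+1}\ \sim\ \gamma_{k+1}\oplus\iota\oplus\gamma_k\ \sim\ \gamma_{k+1}\oplus0\oplus0
\]
given by $\Lambda_{k+1}$, a rotation, and $\Lambda_k$. Then $\Gamma$ is an asymptotic morphism, and $\Lambda_k$ joins $\iota\oplus\Gamma_k$ to $0$. Gradually inserting these paths and their reverses at the integers shows that $\iota\oplus\Gamma$ is homotopic to an asymptotic morphism $\Psi$ which vanishes at every integer.

Let $\Psi'$ be obtained from $\Psi$ by reversing each of the loops $\Psi|_{[k,k+1]}$. By a reparametrisation and a rotation, $\Psi\oplus\Psi'$ is homotopic to the asymptotic morphism which runs through each loop and then through its reverse. The latter is homotopic to $0$. Hence $\Gamma\oplus\Psi'$ is an inverse of $\iota$ in $[[A,B]]$.
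\end{proof}

\section{Proof of Theorem \ref{t:cone}}\label{s:cone}

The method of lifting a field of quotients to a norm continuous path of representations goes back to Haagerup and R\o rdam \cite{HR}, and was developed by Kirchberg and Phillips \cite{KP2}. Here it is combined with the following case of Michael's selection theorem \cite[Theorem 1.2]{Mic}. Let $(X_t)_{t\in[0,1]}$ be non-empty, closed subsets of a complete metric space, varying continuously in the Hausdorff distance. Suppose there is a constant $R$ such that any two points $x,y$ of any $X_t$ are joined in $X_t$ by a path of diameter at most $R\operatorname{dist}(x,y)$. Then there is a continuous path with $x_t\in X_t$ for all $t$.

\begin{proof}[Proof of Theorem \ref{t:cone}]
$(i)\Rightarrow(ii)$ is clear.

$(ii)\Rightarrow(iii)$: A zero-homotopic algebra $C$ embeds into $C_0((0,1],C)$, so we may assume that $A\subseteq C_0((0,1],C)$. Let $I_t$ consist of the elements of $A$ vanishing on $[0,t]$. Then $\|x+M_k(I_t)\|=\max_{s\le t}\|x(s)\|$. As $E$ is finite dimensional, the evaluation maps on $E$ depend continuously on $s$ in the cb-norm. This gives equicontinuity.

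$(iii)\Rightarrow(i)$: Let $\mathcal E$ be the inductive limit of the algebras $B(H^{\otimes k})$ under the maps $T\mapsto T\otimes1$. Call an element of $\mathcal E$, or a map into $\mathcal E$, \emph{local} if it comes from a finite stage. Fix a dense sequence of unitaries $u_i\in\widetilde A$. The unital $\ast$-homomorphisms $\widetilde A\to\mathcal E$ form a complete metric space under
\[
\operatorname{dist}(\rho,\rho')=\sup_i2^{-i}\|\rho(u_i)-\rho'(u_i)\|.
\]
Let $X_t$ be the closure of the set of local ones with kernel $I_t$. By Voiculescu's theorem, the orbit of any such local map under local unitaries is dense in $X_t$.

A continuous selection $\rho_t\in X_t$ has $\rho_0(A)=0$ and $\rho_1$ isometric. Its range lies in a separable subalgebra of $\mathcal E$, so it gives $(i)$. It remains to check the two hypotheses of Michael's theorem.

\emph{Short paths.} Let $U\in B(H^{\otimes k})$ be unitary. Then $U\otimes1_H$ is a product of two unitaries, each of the form $\operatorname{diag}(U,1,1,\dots)$ with respect to a decomposition of $H$ into infinite dimensional blocks. Furthermore
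\[
\operatorname{diag}(U,1,1,\dots)=\operatorname{diag}(U,U^\ast,U,\dots)\operatorname{diag}(1,U,U^\ast,\dots).
\]
Rotating each block $\operatorname{diag}(U,U^\ast)$ to $1$ gives a path $U_s$ from $1$ to $U\otimes1$ with $\|[U_s,T\otimes1]\|\le8\|[U,T]\|$ for all $T\in B(H^{\otimes k})$; compare \cite[Lemma 5.1]{HR}. So two local maps in one orbit are joined by a path of diameter at most $16$ times their distance. Given two distinct points of $X_t$, approximate both by rapidly converging sequences from one orbit and concatenate such paths. This gives the first hypothesis, with $R=17$.

\emph{Continuity.} Let $E=\operatorname{span}\{1,u_1,\dots,u_n\}$ and $0<\theta\leq1/2$. Write $\|x\|_t=\|x+M_k(I_t)\|$, and let $\pi_t$ be a unital representation of $\widetilde A$ on $H$ with kernel $I_t$. If $s\le t$ are close enough, then for all $k$ and all $x\in M_k(E)$,
\[
\|x\|_t\le\|x\|_s+\theta^2\|x\|\le(1+\theta)\max\{\|x\|_s,\theta\|x\|\}.
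\]
By Wittstock's extension theorem there is a map $T\colon\widetilde A/I_s\oplus\widetilde A\to B(H)$ with $\|T\|_{\mathrm{cb}}\le1+\theta$ and $T(x+I_s,\theta x)=\pi_t(x)$ for $x\in E$. So $T(\cdot+I_s,0)$ is within $2\theta$ of $\pi_t$ on $E$.

By Lemma \ref{l:ucp} and Stinespring's theorem, there is a unital representation $\rho$ of $\widetilde A/I_s$ on a separable space containing $H$ such that the compression of $\rho(u_i)$ to $H$ is close to $\pi_t(u_i)$ for $i\le n$. As $\pi_t(u_i)$ is unitary, $\rho(u_i)\approx\pi_t(u_i)\oplus b_i$ for some operators $b_i$. Here and below the errors tend to $0$ with $\theta$. On $u_1,\dots,u_n$ we get
\[
\rho^\infty\approx\pi_t^\infty\oplus b^\infty\cong\pi_t\oplus\pi_t^\infty\oplus b^\infty\approx\pi_t\oplus\rho^\infty.
\]
Adding $\pi_s$ to both ends gives representations with kernels $I_s$ and $I_t$ which are close on $u_1,\dots,u_n$. For large $n$ and small $\theta$, we thus have local points of $X_s$ and $X_t$ at arbitrarily small distance. Local unitaries act isometrically, and the orbits of these points are dense. So the Hausdorff distance between $X_s$ and $X_t$ is small as well.
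\end{proof}

\section{Proof of Theorem \ref{t:ex}}\label{s:ex}

The examples use property (T) in the manner of Wassermann \cite{Was}. The representations and the shift $W$ below also appear in Ozawa's proof \cite{Oz26} that the hyperfinite II$_1$ factor is not quasidiagonal.

Let $G=\mathrm{SL}_3(\mathbb Z)$. The action of $G$ on the projective plane over the $k$-th prime field is doubly transitive. Hence the representation $\pi_k$ on the space $H_k$ of functions with sum zero is irreducible. The dimensions $n_k=\dim H_k$ increase strictly, and $n_{k+1}/n_k$ is bounded by Bertrand's postulate.

Put $H=\bigoplus_{k\ge1}H_k$ and $\pi=\bigoplus_k\pi_k$. Let $\Omega_k\in H_k\otimes\overline H_k$ be the canonical invariant unit vector and $P_k$ the projection onto it. By Schur's lemma, $P=\sum_kP_k$ is the image of the Kazhdan projection of $\mathrm C^\ast(G)$ under $\pi\otimes\bar\pi$. In particular $P\in\mathrm C^\ast(\pi(G))\otimes\prod_kB(\overline H_k)$.

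Choose isometries $T_k\colon H_k\to H_{k+1}$, and put $T=\sum_k(n_{k+1}/n_k)^{1/4}T_k$ and $W=P(T\otimes\overline T)P$. Then $W\Omega_k=\Omega_{k+1}$. Finally, let $f(s)=\min\{\max\{s,0\},1\}$.

\begin{proof}[Proof of Theorem \ref{t:ex}]
$(a)$: Put $e(t)=\sum_kf(k-t)1_{H_k}$. Let $B\subseteq C_b([0,\infty),B(H))$ be generated by $J=C_0([0,\infty),\mathbb K)$, by $e$, and by the constant functions $T$ and $\pi(g)$, $g\in G$. Let $q\colon B\to Q=B/J$ be the quotient map, and put
\[
A_0=\{(x,g)\in B\oplus C_0((0,1],Q):g(1)=q(x)\}.
\]
This is an extension of the cone over $Q$ by $J$, and $J$ is itself a cone. By Corollary \ref{c:perm} and Theorem \ref{t:E}, $A=A_0\otimes\mathcal O_2$ is homotopy symmetric and $\Prim A$ has no non-empty, compact, open subsets.

Let $D=B(\overline H)$ and $x=W(e^{1/2}\otimes1)\in B\otimes D$. Then $x^\ast x=(e\otimes1)P$. Since $f(k-t)>0$ implies $f(k+1-t)=1$, we have $(x^\ast x)x=x$. The element $x^\ast x$ lies in $B\otimes\prod_kB(\overline H_k)$, and its $k$-th component $f(k-\cdot)P_k$ lies in $J\otimes B(\overline H_k)$. The norm on $Q\otimes\prod_kB(\overline H_k)$ is the supremum of the norms of the components. Hence $(q\otimes\id)(x)=0$.

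The $\ast$-homomorphism $C_0((0,1],B)\to A_0$, $g\mapsto(g(1),q\circ g)$, tensored with $\id_D$, sends the function $s\mapsto sx$ to $(x,0)$. So $A_0\otimes D$ contains a non-zero element $x'$ with $yx'=x'$, where $y=x'^\ast x'$. Then $y$ lies in the closed ideal generated by $(y-\frac12)_+$. By Lemma \ref{l:proj} and Theorem \ref{t:A}, $A$ is not quasidiagonal.

$(b)$: Now put $e(t)=\sum_kf(t-k)1_{H_k}$. Let $A\subseteq C_b([0,\infty),\mathbb K)$ be generated by the ideal $J=C_0((0,\infty],\mathbb K)$ and the functions $e\pi(g)$, $g\in G$. The restriction maps $A\to C_0((0,N],\mathbb K)$, $N\in\mathbb N$, show that $A$ is connective.

The element $y=(e\otimes1)P$ lies in $A\otimes\prod_kB(\overline H_k)$. Its components $y_k=f(\cdot-k)P_k$ have norm $1$ and lie in $J\otimes B(\overline H_k)$. For a $\ast$-homomorphism $\rho$ on $A$, put
\[
\beta(\rho)=\big(\|(\rho\otimes\id)(y_k)\|\big)_k\in\ell^\infty.
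\]
If $S\subseteq(0,\infty]$ is the support of $\rho|_J$, then $\beta(\rho)_k=\sup_{t\in S}f(t-k)$. So $\beta(\rho)$ either lies in $c_0$ or is the constant sequence $1$.

Suppose that $A$ embeds into a zero-homotopic algebra, and hence into a cone, with evaluation maps $\rho_s$. Since $s\mapsto(\rho_s\otimes\id)(y)$ is norm continuous, $s\mapsto\beta(\rho_s)$ is a continuous path in $\ell^\infty$ starting at $0$. It therefore stays in $c_0$. By compactness, $\|y_k\|=\sup_s\beta(\rho_s)_k\to0$, a contradiction.

$(c)$: The algebra $D=\mathrm C_r^\ast(G)$ is exact, so it embeds into $\mathcal O_2$ \cite{KP1}. Put
\[
A=\{g\in C_0((0,1],\mathcal O_2):g(1)\in D\}.
\]
Let $p\in D\otimes_{\max}D$ be the image of the Kazhdan projection under the diagonal representation of $G$. It is non-zero, because the conjugation representation on $\ell^2(G)$ has a fixed vector. It vanishes in $D\otimes D$, because the tensor square of the regular representation has none.

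Let $x\in A\otimes_{\max}D$ be the image of the function $s\mapsto sp$ in $C_0((0,1],D)\otimes_{\max}D$. Evaluation at $1$ shows that $x\ne0$. The element $x-x^2$ is the image of $s\mapsto(s-s^2)p$ under a map which factors through
\[
C_0((0,1),\mathcal O_2)\otimes_{\max}D=C_0((0,1),\mathcal O_2\otimes D),
\]
where this function vanishes. So $x$ is a non-zero projection, and $A$ is not homotopy symmetric by Theorem \ref{t:E}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} B. Blackadar and J. Cuntz, \emph{The structure of stable algebraically simple $C^\ast$-algebras}, Amer. J. Math. 104 (1982).

\bibitem{BO} N. P. Brown and N. Ozawa, \emph{$C^\ast$-algebras and finite-dimensional approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

\bibitem{CH} A. Connes and N. Higson, \emph{D\'eformations, morphismes asymptotiques et $K$-th\'eorie bivariante}, C. R. Acad. Sci. Paris S\'er. I Math. 311 (1990).

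\bibitem{DL} M. Dadarlat and T. A. Loring, \emph{$K$-homology, asymptotic representations, and unsuspended $E$-theory}, J. Funct. Anal. 126 (1994).

\bibitem{DP1} M. Dadarlat and U. Pennig, \emph{Deformations of nilpotent groups and homotopy symmetric $C^\ast$-algebras}, Math. Ann. 367 (2017).

\bibitem{DP2} M. Dadarlat and U. Pennig, \emph{Connective $C^\ast$-algebras}, J. Funct. Anal. 272 (2017).

\bibitem{DPS} M. Dadarlat, U. Pennig and A. Schneider, \emph{Deformations of wreath products}, arXiv:1609.00604.

\bibitem{Gabe} J. Gabe, \emph{Traceless AF embeddings and unsuspended $E$-theory}, Geom. Funct. Anal. 30 (2020); arXiv:1804.08095.

\bibitem{Haa} U. Haagerup, \emph{The standard form of von Neumann algebras}, Math. Scand. 37 (1975).

\bibitem{HR} U. Haagerup and M. R\o rdam, \emph{Perturbations of the rotation $C^\ast$-algebras and of the Heisenberg commutation relation}, Duke Math. J. 77 (1995).

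\bibitem{Kir} E. Kirchberg, \emph{Commutants of unitaries in UHF algebras and functorial properties of exactness}, J. Reine Angew. Math. 452 (1994).

\bibitem{KP1} E. Kirchberg and N. C. Phillips, \emph{Embedding of exact $C^\ast$-algebras in the Cuntz algebra $\mathcal O_2$}, J. Reine Angew. Math. 525 (2000).

\bibitem{KP2} E. Kirchberg and N. C. Phillips, \emph{Embedding of continuous fields of $C^\ast$-algebras in the Cuntz algebra $\mathcal O_2$}, J. Reine Angew. Math. 525 (2000).

\bibitem{KR} E. Kirchberg and M. R\o rdam, \emph{Purely infinite $C^\ast$-algebras: ideal-preserving zero homotopies}, Geom. Funct. Anal. 15 (2005).

\bibitem{Mic} E. Michael, \emph{Continuous selections. II}, Ann. of Math. 64 (1956).

\bibitem{Oz03} N. Ozawa, \emph{Homotopy invariance of AF-embeddability}, Geom. Funct. Anal. 13 (2003).

\bibitem{Oz26} N. Ozawa, \emph{The hyperfinite $\mathrm{II}_1$ factor is not quasidiagonal}, arXiv:2609.08892.

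\bibitem{PR} C. Pasnicu and M. R\o rdam, \emph{Purely infinite $C^\ast$-algebras of real rank zero}, J. Reine Angew. Math. 613 (2007).

\bibitem{Pau} V. Paulsen, \emph{Completely bounded maps and operator algebras}, Cambridge University Press, 2002.

\bibitem{Pis} G. Pisier, \emph{A simple proof of a theorem of Kirchberg and related results on $C^\ast$-norms}, J. Operator Theory 35 (1996).

\bibitem{Shu} T. Shulman, \emph{Homotopy lifting, asymptotic homomorphisms, and traces}, arXiv:2508.00125.

\bibitem{Voi} D. Voiculescu, \emph{A note on quasi-diagonal $C^\ast$-algebras and homotopy}, Duke Math. J. 62 (1991).

\bibitem{Was} S. Wassermann, \emph{$C^\ast$-algebras associated with groups with Kazhdan's property T}, Ann. of Math. 134 (1991).

\end{thebibliography}

\end{document}
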